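\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ez}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Grad}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trace}{trace}

\title{An index form proof of the comparison theorems with $\ez$-range
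on weighted Finsler manifolds and spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bonnet--Myers, Laplacian and Bishop--Gromov
comparison theorems with $\ez$-range, due to Lu, Minguzzi and Ohta,
for weighted Finsler manifolds and weighted Finsler spacetimes.
One substitution and one completed square turn the classical index lemma
into an integral inequality whose integrand involves no derivative of the weight.
The diameter and Laplacian bounds are obtained by inserting sine functions,
and the volume bound by integration.
No Bishop, Riccati or Raychaudhuri inequality and no comparison argument
for differential equations is used.
\end{abstract}

\section{Introduction}

On an $n$-dimensional Riemannian manifold $(M,g)$ carrying a weight function $\psi$,
the role of the Ricci curvature is taken over by the \emph{weighted Ricci curvature} $\Ric_N$,
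which depends on an effective dimension $N$ (see \cite{BE}).
For $N \in [n,+\infty)$, the usual comparison theorems hold under a constant bound $\Ric_N \ge K$;
see \cite{Qi} for Riemannian manifolds and \cite{Oint} for Finsler manifolds.
For $N \le 1$ and $N=+\infty$, a positive constant bound does not even imply compactness.
Wylie--Yeroshkin \cite{WY} ($N=1$) and Kuwae--Li \cite{KL} ($N<1$)
recovered comparison theorems by letting the lower bound depend on $\psi$.

Lu--Minguzzi--Ohta \cite{LMO2} placed these conditions in the single family
\[ \Ric_N \ge K\sigma^{-2}g, \qquad \sigma:=\e^{\frac{2(1-\ez)}{n-1}\psi}, \]
where $\ez$ belongs to the \emph{$\ez$-range} of \cite{LMO1}.
They proved diameter, Laplacian and volume comparison theorems,
for Finsler manifolds and for Finsler spacetimes.
For instance, if $M$ is complete, $K>0$ and $\sigma \le b$, then
\[ \diam(M) \le \frac{b\pi}{\sqrt{cK}}, \qquad
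 c=\frac{1}{n-1}\bigg( 1-\ez^2 \frac{N-n}{N-1} \bigg). \]

The purpose of this article is to give a simpler proof of these six theorems
(\cite[Theorems~3.6, 3.9, 3.11, 5.7, 5.8, 5.10]{LMO2}), with the same hypotheses and constants.
They all follow from one inequality (Proposition~\ref{pr:index}):
if $u$ is the distance from the initial point of a unit speed minimal geodesic $\eta$,
then every smooth function $w$ with $w(0)=0$ satisfies
\begin{equation}\label{eq:intro}
\sigma w^2 \Lap_{\psi}u \big|_{\eta(t)}
 \le \int_0^t \bigg( \frac{\sigma}{c}(w')^2 -\frac{K}{\sigma}w^2 \bigg) \td s.
\end{equation}
With $w(s)=\sin(\pi s/t)$ we get $0 \le b\pi^2/(ct^2)-K/b$, which is the diameter bound.
For a second choice of $w$ the integrand is an exact derivative,
and we get the Laplacian bound.

Let us compare this with the earlier proofs.
In \cite{LMO2}, a second order Bishop inequality is derived for a power of the weighted Jacobian,
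written in a new parameter.
This function need not be differentiable at the origin,
so a limit has to be analyzed there before Sturm's argument applies.
The Lorentzian case rests on the weighted Raychaudhuri inequality of \cite{LMO1}.
The shortest earlier proof known to us is that of Kuwae--Sakurai \cite[\S 2]{KS},
written for Riemannian manifolds and modeled on \cite{WY}.
It derives a weighted Riccati inequality from the Bochner formula,
transfers it to the new parameter, compares it with a singular model solution
by means of an auxiliary monotone function, and bounds the diameter by a blow-up argument.
We share with both proofs the completion of a square, which produces the constant $c$.
The differential inequality, its reparametrization, the comparison argument
and the study of the singular endpoints all disappear.
In their place we use the unweighted index lemma, whose short proof is included.

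Index forms have of course been used in this subject before.
For $\ez=1$ our argument is the classical one of Myers and Bishop (see \cite{Ch}),
in the weighted form going back to Qian \cite{Qi}.
The idea of multiplying variation fields by an exponential of the weight is
Wylie's \cite{Wy}, who obtained in this way a diameter bound for $N=1$.
The closest work is that of Ito \cite[\S 3]{It} on integral curvature bounds.
He inserts $\sigma^{\alpha}\sin(\pi s/t)$ into the second variation formula,
and our test function for the diameter is the case $\alpha=1/2$.
For $\ez \neq 1$ he integrates the mixed term by parts,
and arrives at a different constant which depends on the oscillation of $\psi$.
Our observation is that, for $\alpha=1/2$, the mixed term can be absorbed pointwise
exactly when $\ez$ is in the $\ez$-range, that this costs exactly the constant $1/c$,
and that leaving one endpoint free gives the remaining comparison theorems.

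Section~\ref{sc:Fmfd} collects the standard, unweighted facts that we use,
and Section~\ref{sc:Fcomp} contains the proofs for Finsler manifolds.
Section~\ref{sc:LFmfd} records the corresponding facts for Finsler spacetimes,
to which the same proofs are applied in Section~\ref{sc:LFcomp}.

\section{Preliminaries for Finsler manifolds}\label{sc:Fmfd}

The material of this section can be found in \cite{BCS,Obook}.
Let $(M,F)$ be a connected $C^{\infty}$-Finsler manifold without boundary,
of dimension $n \ge 2$, and put
\[ m:=n-1. \]
We denote by $d$ the (asymmetric) distance, by $g_v$ the fiberwise Hessian of $F^2/2$ at $v \neq 0$,
and by $D^v$ the covariant derivative of the Chern connection with reference vector $v$.
This connection is torsion-free.

\subsection{Jacobi fields and Ricci curvature}\label{ssc:Jacobi}

The curvature endomorphism $R_v$ is $g_v$-symmetric, satisfies $R_v(v)=0$, and has trace $\Ric(v)$.
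Along a geodesic $\eta$, the derivative $Y':=D^{\dot{\eta}}_{\dot{\eta}}Y$
is compatible with $g_{\dot{\eta}}$,
and the variational field of a variation by geodesics solves $Y''+R_{\dot{\eta}}(Y)=0$.

Let $\eta(t)=\exp_z(tv)$, $t \in [0,l)$, with $F(v)=1$.
Choose a parallel $g_{\dot{\eta}}$-orthonormal frame $e_1,\dots,e_m$
of the orthogonal complement of $\dot{\eta}$.
In this frame, let $\sR$ be the matrix of $R_{\dot{\eta}}$ and let $\sJ$ be the matrix
whose columns are the Jacobi fields $Y_i(t):=(\td\exp_z)_{tv}(te_i(0))$. Then
\begin{equation}\label{eq:Jacobi}
\sJ''+\sR\sJ=0, \quad \sJ(0)=0, \quad \sJ'(0)=\sI, \quad
 \sR^{\sT}=\sR, \quad \trace\sR=\Ric(\dot{\eta}).
\end{equation}
We say that $\eta$ has \emph{no conjugate points} if $\sJ$ is invertible on $(0,l)$.
In this case $\det\sJ>0$ on $(0,l)$.

\subsection{Distance functions and unweighted Laplacian}\label{ssc:dist}

The gradient $\Grad u$ of a function $u$ is the Legendre transform of $\td u$.
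Where $\td u \neq 0$, the Laplacian $\Lap u$ is the trace of the Hessian
$\Grad^2 u:Y \longmapsto D^{\Grad u}_Y(\Grad u)$.
Let $(M,F)$ be forward complete, $z \in M$ and $u:=d(z,\cdot)$.
For a unit vector $v \in T_zM$ put $l_v:=\sup\{ t>0 \,|\, u(\exp_z(tv))=t \}$.
The points $\exp_z(l_v v)$ with $l_v<\infty$ form the cut locus $\Cut(z)$, which is a null set.
We use the following two facts.
\begin{enumerate}[(F1)]
\item Any two distinct points are joined by a minimal geodesic,
and $M$ is compact if it has finite diameter (Hopf--Rinow).
A unit speed minimal geodesic $\eta:[0,l) \to M$ has no conjugate points.
\item The map $\exp_z$ is a diffeomorphism from the open set $\{ tv \,|\, F(v)=1,\ 0<t<l_v \}$
onto $M \setminus (\{z\} \cup \Cut(z))$, and $\Grad u(\exp_z(tv))=\partial_t[\exp_z(tv)]$ there.
\end{enumerate}
Differentiating the last identity in $t$ gives $\Grad^2 u(\dot{\eta})=0$.
Differentiating it in $v$ along the unit sphere gives $\Grad^2 u(Y_i)=Y'_i$,
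since the connection is torsion-free. Hence
\begin{equation}\label{eq:Lap}
\Lap u\big( \eta(t) \big) =\trace(\sJ'\sJ^{-1})(t) =(\log\det\sJ)'(t), \qquad 0<t<l_v.
\end{equation}

\section{Comparison theorems on weighted Finsler manifolds}\label{sc:Fcomp}

\subsection{Weighted Finsler manifolds}\label{ssc:weight}

A \emph{weight} is a positively $0$-homogeneous $C^{\infty}$-function $\psi$ on $TM \setminus 0$.
Along a nonconstant geodesic $\eta$ we write $\psi_{\eta}:=\psi(\dot{\eta})$ and set
\begin{equation}\label{eq:RicN}
\Ric_N(\dot{\eta}) :=\Ric(\dot{\eta}) +\psi''_{\eta} -\frac{(\psi'_{\eta})^2}{N-n}.
\end{equation}
The cases $N=+\infty$ and $N=n$ are defined by the limits $N \to +\infty$ and $N \downarrow n$.
In particular, a finite lower bound on $\Ric_n$ forces $\psi'_{\eta} \equiv 0$.
Throughout, $N \in (-\infty,n-m] \cup [n,+\infty]$, so that
\[ \lambda:=1+\frac{m}{N-n} \in [0,+\infty], \]
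with $\lambda=1$ for $N=+\infty$ and $\lambda=+\infty$ for $N=n$.
In the present section this reads $N \in (-\infty,1] \cup [n,+\infty]$ and $\lambda=(N-1)/(N-n)$.

\begin{definition}[$\ez$-range, \cite{LMO1,LMO2}]\label{df:range}
A real number $\ez$ is in the \emph{$\ez$-range} if $\ez^2<\lambda$ or $\ez=\lambda=0$.
We then put
\[ c:=\frac{1}{m}\bigg( 1-\frac{\ez^2}{\lambda} \bigg)>0, \qquad
 \sigma:=\e^{\frac{2(1-\ez)}{m}\psi}, \]
where $c:=1/m$ if $\lambda=0$ or $\lambda=+\infty$.
\end{definition}

The $\ez$-range will be used only through the inequality
\begin{equation}\label{eq:square}
m\big\{ (x-\ez y)^2 -\lambda y^2 \big\} \le \frac{x^2}{c}
 \qquad (x,y \in \R,\ \lambda<+\infty).
\end{equation}
For $\lambda=0$ this is an equality.
For $\lambda>0$, the right-hand side minus the left-hand side equals
$(\ez x+mc\lambda y)^2/(c\lambda)$.
Conversely, for finite $\lambda$, the function $y \longmapsto (1-\ez y)^2-\lambda y^2$
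is bounded above only if $\ez$ is in the $\ez$-range, and then its maximum is $1/(mc)$.

From now on we fix $N$, a number $\ez$ in the $\ez$-range, and $K \in \R$.
The curvature condition is
\begin{equation}\label{eq:curv}
\Ric_N(v) \ge KF^2(v)\,\e^{\frac{4(\ez-1)}{m}\psi(v)} =\frac{KF^2(v)}{\sigma(v)^2},
\end{equation}
imposed in this section for all $v \in TM \setminus 0$.

\subsection{Bonnet--Myers theorem}\label{ssc:F-BM}

Let $\eta:[0,l) \to M$ be a unit speed geodesic with no conjugate points.
We abbreviate $\sigma(\dot{\eta}(t))$ to $\sigma(t)$ and define on $(0,l)$
\[ j:=\e^{-\psi_{\eta}}\det\sJ, \qquad
 \theta:=(\log j)' =\trace(\sJ'\sJ^{-1})-\psi'_{\eta}. \]
We start from the classical index lemma, summed over the fields $fe_1,\dots,fe_m$,
and recall its textbook proof (cf.\ \cite{BCS,Ch}).

\begin{lemma}[Index lemma]\label{lm:index}
For $t \in (0,l)$ and $f \in C^{\infty}([0,t])$ with $f(0)=0$, we have
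\[ f(t)^2 \trace(\sJ'\sJ^{-1})(t) \le \int_0^t \big\{ m(f')^2 -\Ric(\dot{\eta})f^2 \big\} \,\td s. \]
\end{lemma}

\begin{proof}
Since $f(s)/s$ and $\sJ(s)/s$ are smooth on $[0,t]$ and the latter is invertible,
$\sX:=f\sJ^{-1}$ is smooth on $[0,t]$.
By \eqref{eq:Jacobi}, $(\sJ')^{\sT}\sJ-\sJ^{\sT}\sJ'$ is constant, hence zero.
Thus $\langle \sJ'\sX',\sJ\sX \rangle=\langle \sJ\sX',\sJ'\sX \rangle$
for the inner product $\langle A,B \rangle:=\trace(A^{\sT}B)$, and
\begin{align*}
\langle \sJ'\sX,\sJ\sX \rangle'
&= |\sJ'\sX|^2 +2\langle \sJ'\sX,\sJ\sX' \rangle -\langle \sR\sJ\sX,\sJ\sX \rangle \\
&\le |(\sJ\sX)'|^2 -\langle \sR\sJ\sX,\sJ\sX \rangle.
\end{align*}
Substitute $\sJ\sX=f\sI$ and integrate over $[0,t]$.
\end{proof}

\begin{proposition}[Weighted index inequality]\label{pr:index}
Assume \eqref{eq:curv} along $\eta$.
For $t \in (0,l)$ and $w \in C^{\infty}([0,t])$ with $w(0)=0$, we have
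\begin{equation}\label{eq:index}
(\sigma w^2 \theta)(t)
 \le \int_0^t \bigg( \frac{\sigma}{c}(w')^2 -\frac{K}{\sigma}w^2 \bigg) \td s.
\end{equation}
\end{proposition}

\begin{proof}
Put $f:=\sqrt{\sigma}\,w$ and $p:=\psi'_{\eta}/m$, so that
\[ f'-pf=\sqrt{\sigma}\,(w'-\ez pw), \qquad
 \Ric(\dot{\eta})+\psi''_{\eta}=\Ric_N(\dot{\eta})+m(\lambda-1)p^2. \]
Subtracting $(f^2\psi'_{\eta})(t)=\int_0^t (2mpff'+\psi''_{\eta}f^2) \,\td s$
from the inequality of Lemma~\ref{lm:index}, we obtain
\begin{align*}
(f^2\theta)(t)
&\le \int_0^t \Big[ m\big\{ (f'-pf)^2-\lambda p^2f^2 \big\} -\Ric_N(\dot{\eta})f^2 \Big] \td s \\
&= \int_0^t \sigma\Big[ m\big\{ (w'-\ez pw)^2-\lambda(pw)^2 \big\}
 -\Ric_N(\dot{\eta})w^2 \Big] \td s.
\end{align*}
Now apply \eqref{eq:square} with $(x,y)=(w',pw)$, and \eqref{eq:curv}.
If $N=n$, then $p \equiv 0$, the terms containing $\lambda$ are absent,
and the conclusion follows from $m=1/c$.
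\end{proof}

\begin{theorem}[Bonnet--Myers theorem]\label{th:F-BM}
Let $(M,F,\psi)$ be forward complete and satisfy \eqref{eq:curv} with $K>0$.
If $\sigma \le b$ for a constant $b>0$, then
\[ \diam(M) \le \frac{b\pi}{\sqrt{cK}}. \]
Moreover, $M$ is compact and $\pi_1(M)$ is finite.
\end{theorem}

\begin{proof}
Let $0<t<d(x,y)$.
By (F1), we may apply \eqref{eq:index} along a minimal geodesic from $x$ to $y$.
Taking $w(s)=\sin(\pi s/t)$ and using $\sigma \le b$, we find
\[ 0 \le \frac{t}{2}\bigg( \frac{b\pi^2}{ct^2}-\frac{K}{b} \bigg), \]
that is, $t \le b\pi/\sqrt{cK}$.
This proves the diameter bound, and compactness follows from (F1).
The hypotheses lift to the universal cover, which is therefore compact too,
so $\pi_1(M)$ is finite.
\end{proof}

In this proof $f$ vanishes at both endpoints,
and Lemma~\ref{lm:index} merely says that the second variation of length is nonnegative.

\subsection{Laplacian comparison theorem}\label{ssc:F-Lap}

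Let $\bs_{\kappa}$ be the solution on $\R$ of $\bs''_{\kappa}+\kappa\bs_{\kappa}=0$,
$\bs_{\kappa}(0)=0$, $\bs'_{\kappa}(0)=1$.
We agree that $\pi/\sqrt{\kappa}=\infty$ for $\kappa \le 0$.
On $(0,\pi/\sqrt{\kappa})$, the function $\bs_{\kappa}$ is positive
and $\bs'_{\kappa}/\bs_{\kappa}$ is decreasing.
For $\eta$ as in Subsection~\ref{ssc:F-BM}, put
\[ \varphi(t):=\int_0^t \frac{\td s}{\sigma(s)}. \]

\begin{proposition}\label{pr:radial}
Assume \eqref{eq:curv} along $\eta$. Then, on $(0,l)$,
\begin{equation}\label{eq:radial}
\varphi<\frac{\pi}{\sqrt{cK}}, \qquad
 \theta \le \frac{1}{c\sigma} \frac{\bs'_{cK}(\varphi)}{\bs_{cK}(\varphi)}.
\end{equation}
\end{proposition}

\begin{proof}
For $w:=\bs_{\kappa}(\varphi)$ we have $\sigma w'=\bs'_{\kappa}(\varphi)$,
and hence $(\sigma ww')'=\sigma(w')^2-\kappa w^2/\sigma$.
Thus \eqref{eq:index} becomes
\[ (\sigma w^2\theta)(t) \le \frac{(\sigma ww')(t)}{c}
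 +\bigg( \frac{\kappa}{c}-K \bigg) \int_0^t \frac{w^2}{\sigma} \,\td s. \]
The choice $\kappa=(\pi/\varphi(t))^2$ makes $w(t)=0$, and so $\kappa \ge cK$.
This says $\varphi \le \pi/\sqrt{cK}$ on $(0,l)$,
and the inequality is strict because $\varphi$ is strictly increasing.
The choice $\kappa=cK$ then gives the second assertion, on dividing by $(\sigma w^2)(t)>0$.
\end{proof}

For $u=d(z,\cdot)$ and $\eta(t)=\exp_z(tv)$ with $F(v)=1$ and $0<t<l_v$,
the \emph{$\psi$-Laplacian} is defined by
$\Lap_{\psi}u(\eta(t)):=\Lap u(\eta(t))-\psi'_{\eta}(t)$.
By \eqref{eq:Lap}, it equals $\theta(t)$.

\begin{theorem}[Laplacian comparison theorem]\label{th:F-Lap}
Let $(M,F,\psi)$ be forward complete and satisfy \eqref{eq:curv} and $a \le \sigma \le b$
for constants $b \ge a>0$.
Then, for $z \in M$, $u=d(z,\cdot)$ and $x \in M \setminus (\{z\} \cup \Cut(z))$,
\[ \Lap_{\psi}u(x) \le \frac{1}{c\rho} \frac{\bs'_{cK}(u(x)/b)}{\bs_{cK}(u(x)/b)}, \]
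where $\rho:=a$ if $\bs'_{cK}(u(x)/b) \ge 0$ and $\rho:=b$ otherwise.
\end{theorem}

\begin{proof}
Write $x=\eta(t)$ as above, with $t=u(x)$.
Since $t/b \le \varphi(t)<\pi/\sqrt{cK}$, we deduce from \eqref{eq:radial} that
\[ \theta(t) \le \frac{1}{c\sigma(t)} \frac{\bs'_{cK}(t/b)}{\bs_{cK}(t/b)}
 \le \frac{1}{c\rho} \frac{\bs'_{cK}(t/b)}{\bs_{cK}(t/b)}. \qedhere \]
\end{proof}

\begin{remark}\label{rm:deformed}
Proposition~\ref{pr:radial} needs no bound on $\psi$.
Its two assertions are those of \cite[Remarks~3.7, 3.10]{LMO2},
which extend the corresponding estimates in \cite{KL,WY}.
It also gives \cite[Corollary~3.8]{LMO2}:
a forward complete manifold satisfying \eqref{eq:curv} with $K>0$ is compact
if $\int_0^{\infty} \sigma^{-1} \,\td s=\infty$ along every unit speed geodesic
(forward $\ez$-completeness).
Otherwise it would contain a minimal geodesic ray, along which $\varphi<\pi/\sqrt{cK}$.
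\end{remark}

\subsection{Bishop--Gromov comparison theorem}\label{ssc:F-BG}

A positive $C^{\infty}$-measure $\mu$ on $M$ determines a weight $\psi=\psi_{\mu}$ through
\begin{equation}\label{eq:measure}
\td\mu =\e^{-\psi_{\mu}(v)} \sqrt{|\det g_v|} \,\td x
\end{equation}
in local coordinates.
Let $\Xi$ be the measure induced by $g_v$ on the set of unit vectors $v \in T_zM$.
The differential of $(t,v) \longmapsto \exp_z(tv)$ sends $\partial_t,e_1(0),\dots,e_m(0)$
to $\dot{\eta},Y_1,\dots,Y_m$.
Hence, before the first conjugate point, this map pulls $\mu$ back to
\begin{equation}\label{eq:polar}
j(t) \,\td t \,\Xi(\td v).
\end{equation}
For $s>0$ and $0<r<R$ put
\[ V(s):=\int_0^{\min\{s,\,\pi/\sqrt{cK}\}} \bs_{cK}(\tau)^{1/c} \,\td\tau, \qquad
 C(r,R):=\frac{b}{a} \frac{V(R/a)}{V(r/b)}. \]
The passage from \eqref{eq:radial} to volumes is Gromov's usual argument (see \cite[\S III.4]{Ch}).

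\begin{lemma}\label{lm:volume}
Let $\eta:[0,l) \to M$ be a unit speed geodesic with no conjugate points,
along which \eqref{eq:curv} and $0<a \le \sigma \le b$ hold. Then, for $0<r<R$,
\[ \int_0^{\min\{R,l\}} j \,\td t \le C(r,R) \int_0^{\min\{r,l\}} j \,\td t. \]
\end{lemma}

\begin{proof}
As $C(r,R)$ is at least $1$ and is non-decreasing in $R$, we may assume $r<R \le l$.
Put $S:=\bs_{cK}(\varphi)^{1/c}$.
The second inequality in \eqref{eq:radial} reads $(\log j)' \le (\log S)'$.
With $q:=j(r)/S(r)$, we thus have $j \ge qS$ on $(0,r]$ and $j \le qS$ on $[r,R)$. Therefore
\[ \frac{\int_0^R j \,\td t}{\int_0^r j \,\td t}
 \le 1+\frac{\int_r^R qS \,\td t}{\int_0^r qS \,\td t}
 =\frac{\int_0^R S \,\td t}{\int_0^r S \,\td t}
 \le \frac{bV(R/a)}{aV(r/b)}, \]
where the last step uses $\td t=\sigma \,\td\varphi$ and $t/b \le \varphi(t) \le t/a$.
\end{proof}

\begin{theorem}[Bishop--Gromov comparison theorem]\label{th:F-BG}
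Let $(M,F,\mu)$ be forward complete, and let $\psi=\psi_{\mu}$ satisfy \eqref{eq:curv}
and $a \le \sigma \le b$ for constants $b \ge a>0$.
Then the forward balls $B^+(z,r):=\{ x \,|\, d(z,x)<r \}$ satisfy
\[ \frac{\mu(B^+(z,R))}{\mu(B^+(z,r))} \le \frac{b}{a}
 \frac{\int_0^{\min\{R/a,\,\pi/\sqrt{cK}\}} \bs_{cK}(\tau)^{1/c} \,\td\tau}
 {\int_0^{r/b} \bs_{cK}(\tau)^{1/c} \,\td\tau} \]
for all $z \in M$ and $0<r<R$, with $R \le b\pi/\sqrt{cK}$ if $K>0$.
\end{theorem}

\begin{proof}
The right-hand side is $C(r,R)$.
Since $\Cut(z)$ is null, (F2) and \eqref{eq:polar} give
\[ \mu\big( B^+(z,r) \big) =\int_{\{F=1\}} \int_0^{\min\{r,l_v\}} j \,\td t \,\Xi(\td v). \]
It remains to apply Lemma~\ref{lm:volume} with $l=l_v$ and to integrate in $v$.
\end{proof}

\section{Finsler spacetimes}\label{sc:LFmfd}

We keep the conventions of \cite{LMO2}, in which a spacetime has dimension $n+1 \ge 2$.
Accordingly, from now on
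\[ m:=n. \]
A \emph{Finsler spacetime} is a connected manifold $M$ with a time orientation and
a positively $2$-homogeneous function $L:TM \to \R$, smooth on $TM \setminus 0$,
whose fiberwise Hessian $g_v$ has signature $(-,+,\dots,+)$.
Let $\Omega$ be the set of future-directed vectors with $L<0$,
and put $F:=\sqrt{-2L}$ on its closure.
Unit vectors, and the velocities of unit speed geodesics, are always taken in $\Omega$.
The distance $d(x,y)$ is the supremum of the $F$-lengths of future-directed causal curves
from $x$ to $y$, and is $0$ if there are none.
We write $\diam(M):=\sup d$ and denote by $I^+(z)$ the chronological future of $z$.
The spacetime is \emph{globally hyperbolic} if it is strongly causal
and its causal diamonds are compact.

\subsection{Jacobi fields and Ricci curvature}

The Chern connection and the curvature endomorphism have the properties
listed in Subsection~\ref{ssc:Jacobi} (see \cite[\S 2]{Min}).
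Along a unit speed geodesic $\eta$, the $g_{\dot{\eta}}$-orthogonal complement of $\dot{\eta}$
has dimension $m$, and $g_{\dot{\eta}}$ is positive-definite on it.
Hence $\sJ$ and $\sR$ are defined as before and satisfy \eqref{eq:Jacobi}, with the same signs.

\subsection{Distance functions and unweighted Laplacian}

Let $(M,L)$ be globally hyperbolic and $u:=d(z,\cdot)$.
Define $l_v$ as in Subsection~\ref{ssc:dist}.
The points $\exp_z(l_v v)$, whenever they exist, form the timelike cut locus $\Cut(z)$.
The following standard facts replace (F1) and (F2);
see \cite[\S\S 5, 6]{Min} and \cite[\S 3]{BO}, and \cite[Chapter~9]{BEE} for the Lorentzian case.
\begin{enumerate}[(L1)]
\item The distance is finite, and if $d(x,y)>0$ then a maximal timelike geodesic joins $x$ to $y$
(Avez--Seifert).
A unit speed maximal geodesic $\eta:[0,l) \to M$ has no conjugate points.
\item The map $\exp_z$ is a diffeomorphism from the open set $\{ tv \,|\, F(v)=1,\ 0<t<l_v \}$
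onto $I^+(z) \setminus \Cut(z)$, and $\Grad(-u)(\exp_z(tv))=\partial_t[\exp_z(tv)]$ there.
\end{enumerate}
Here $\Grad(-u) \in \Omega$ is the Legendre transform of $-\td u$,
and $\Lap(-u)$ is the trace of $Y \longmapsto D_Y^{\Grad(-u)}(\Grad(-u))$.
Differentiating the identity in (L2), we obtain as in \eqref{eq:Lap}
\begin{equation}\label{eq:LF-Lap}
\Lap(-u)\big( \eta(t) \big)=(\log\det\sJ)'(t), \qquad 0<t<l_v.
\end{equation}

\section{Comparison theorems on weighted Finsler spacetimes}\label{sc:LFcomp}

\subsection{Weighted Finsler spacetimes}

Let $\psi$ be a positively $0$-homogeneous $C^{\infty}$-function on $\Omega$.
Define $\Ric_N$, $\lambda$, the $\ez$-range, $c$ and $\sigma$
as in Subsection~\ref{ssc:weight}, now with $m=n$. Thus
\[ N \in (-\infty,0] \cup [n,+\infty], \qquad \lambda=\frac{N}{N-n}, \qquad
 c=\frac{1}{n}\bigg( 1-\ez^2\frac{N-n}{N} \bigg) \]
($c=1/n$ for $N=0$), in agreement with \cite[Definition~5.3]{LMO2}.
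We again fix $N$, $\ez$ in the $\ez$-range and $K \in \R$.
Condition \eqref{eq:curv} and the bounds on $\sigma$ are imposed on $\Omega$.

Lemmas~\ref{lm:index}, \ref{lm:volume} and Propositions~\ref{pr:index}, \ref{pr:radial}
used no geometry beyond the matrix equation \eqref{eq:Jacobi} and the formula \eqref{eq:RicN},
and no relation between $m$ and $n$.
They therefore hold, as stated, along every unit speed timelike geodesic with no conjugate points.

\subsection{Bonnet--Myers theorem}

\begin{theorem}[Bonnet--Myers theorem]\label{th:LF-BM}
Let $(M,L,\psi)$ be globally hyperbolic and satisfy \eqref{eq:curv} with $K>0$.
If $\sigma \le b$ for a constant $b>0$, then $\diam(M) \le b\pi/\sqrt{cK}$.
\end{theorem}

\begin{proof}
Let $0<t<d(x,y)$.
By (L1), \eqref{eq:index} applies along a maximal geodesic from $x$ to $y$.
With $w(s)=\sin(\pi s/t)$ it gives $0 \le b\pi^2/(ct^2)-K/b$.
\end{proof}

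\subsection{Laplacian comparison theorem}

For $u=d(z,\cdot)$ and $\eta(t)=\exp_z(tv)$ with $F(v)=1$ and $0<t<l_v$, put
$\Lap_{\psi}(-u)(\eta(t)):=\Lap(-u)(\eta(t))-\psi'_{\eta}(t)$.

\begin{theorem}[Laplacian comparison theorem]\label{th:LF-Lap}
Let $(M,L,\psi)$ be globally hyperbolic and satisfy \eqref{eq:curv} and $a \le \sigma \le b$
for constants $b \ge a>0$.
Then, for $z \in M$, $u=d(z,\cdot)$ and $x \in I^+(z) \setminus \Cut(z)$,
\[ \Lap_{\psi}(-u)(x) \le \frac{1}{c\rho} \frac{\bs'_{cK}(u(x)/b)}{\bs_{cK}(u(x)/b)}, \]
with $\rho$ as in Theorem~$\ref{th:F-Lap}$.
\end{theorem}

\begin{proof}
By (L2) and \eqref{eq:LF-Lap}, the left-hand side is $\theta(t)$ with $t=u(x)$,
computed along the maximal geodesic from $z$ through $x$.
By (L1), Proposition~\ref{pr:radial} applies,
and we conclude by the display in the proof of Theorem~\ref{th:F-Lap}.
\end{proof}

\subsection{Bishop--Gromov comparison theorem}

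Balls are replaced by the sets introduced by Ehrlich--S\'anchez \cite{ES}.
A \emph{standard for comparison of Lorentzian volumes} (SCLV) at $z$ is a set
$U=\exp_z(\widetilde{U})$, where $\widetilde{U} \subset \Omega \cap T_zM$ is nonempty, open,
bounded and star-shaped from the origin,
and $\exp_z$ is defined on $\widetilde{U}$ and maps it diffeomorphically onto $U$.
Let $\mathcal{U}$ be the set of unit vectors having a positive multiple in $\widetilde{U}$, and put
\[ T_U(v):=\sup\{ t>0 \,|\, tv \in \widetilde{U} \} \quad (v \in \mathcal{U}), \qquad
 U(r):=\exp_z(r\widetilde{U}) \quad (0<r \le 1). \]
A positive $C^{\infty}$-measure $\mu$ determines $\psi_{\mu}$ by \eqref{eq:measure},
and \eqref{eq:polar} holds for the same reason as before.

\begin{theorem}[Bishop--Gromov comparison theorem]\label{th:LF-BG}
Let $(M,L,\mu)$ be globally hyperbolic, and let $\psi=\psi_{\mu}$ satisfy \eqref{eq:curv}
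and $a \le \sigma \le b$ for constants $b \ge a>0$.
Let $U$ be an SCLV at $z$ for which one of the following holds:
\begin{enumerate}[{\rm (A)}]
\item $T_U$ is equal to a constant $T$;
\item $K=0$ and $T:=\inf_{\mathcal{U}} T_U>0$.
\end{enumerate}
Then, for $0<r<R \le 1$,
\[ \frac{\mu(U(R))}{\mu(U(r))} \le \frac{b}{a}
 \frac{\int_0^{\min\{RT/a,\,\pi/\sqrt{cK}\}} \bs_{cK}(\tau)^{1/c} \,\td\tau}
 {\int_0^{rT/b} \bs_{cK}(\tau)^{1/c} \,\td\tau}. \]
\end{theorem}

\begin{proof}
For $v \in \mathcal{U}$, the geodesic $\exp_z(tv)$, $t \in [0,T_U(v))$, has no conjugate points,
because $\exp_z$ is a diffeomorphism on $\widetilde{U}$.
By \eqref{eq:radial} we have $rT/b \le \varphi(rT)<\pi/\sqrt{cK}$,
so the asserted bound is $C(rT,RT)$.
Lemma~\ref{lm:volume} gives
\[ \int_0^{RT_U(v)} j \,\td t \le C\big( rT_U(v),RT_U(v) \big) \int_0^{rT_U(v)} j \,\td t. \]
The constant here equals $C(rT,RT)$.
This is clear in case (A), and holds in case (B) because $V(s)$ is then a multiple of $s^{1+1/c}$.
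Integrating over $\mathcal{U}$ and using \eqref{eq:polar}, we obtain
$\mu(U(R)) \le C(rT,RT)\,\mu(U(r))$.
Finally, $U(r)$ is relatively compact for small $r$,
so this inequality shows that all the volumes are finite, and we may divide.
\end{proof}

\end{document}
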